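# Spin correlations in the decay $t(\uparrow)\to b(\to B+X)+H^+$ beyond $\mathcal O(\alpha_s)$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The energy spectrum of bottom-flavored hadrons in polarized top quark decay to a charged Higgs boson has been known to $\mathcal O(\alpha_s)$, where it consists of an unpolarized, a polar and an azimuthal rate. We take each of these beyond that order and calculate a fourth rate. The fourth rate multiplies the sine of the azimuthal angle and starts at $\mathcal O(\alpha_s^2)$. For a massless bottom quark we obtain it in closed form on the Dalitz plot, and show that it is positive and that its ratio to the Born width is independent of the Higgs couplings. For the cosine correlation we derive the exact $\mathcal O(\alpha_s^2n_f)$ term. We also correct its published $\mathcal O(\alpha_s)$ bottom-mass dependence, which lowers the rate by a factor of 2 for $m_{H^+}=95$ GeV and by a factor of 11 for $m_{H^+}=160$ GeV. The unpolarized and polar spectra are resummed at next-to-next-to-leading logarithmic (NNLL) accuracy, which fixes all their plus distributions at $\mathcal O(\alpha_s^2)$.

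## 1. Introduction

A charged scalar is predicted by two-Higgs-doublet models (2HDMs) and by many other extensions of the standard model [1]. If it is light enough, it is produced at the LHC in the decay $t\to bH^+$. The top quark decays before its spin is randomized, so the energy and direction of the resulting $B$ hadron probe the chiral structure of the $tbH^+$ vertex.

The polarized width for this decay was calculated at $\mathcal O(\alpha_s)$ in [2], and the unpolarized decay at $\mathcal O(\alpha_s^2)$ in [3]. The spin-dependent hadron spectrum was studied at $\mathcal O(\alpha_s)$ in [4]. Abbaspour, Moosavi Nejad and Balali [5] added the azimuthal correlation at the same order. We know of no higher-order result for these spin-dependent spectra.

More is known for $t\to bW^+$. The spin correlations inclusive over hadrons [6] and the unpolarized $B$ spectrum [7] are available at $\mathcal O(\alpha_s^2)$. Soft gluons in the coefficient function of the $B$ spectrum were resummed at next-to-leading logarithmic (NLL) accuracy in [8]. Hagiwara, Mawatari and Yokoya [9] showed that $bg$ rescattering correlates the top spin with the normal to the decay plane.

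In this work we derive four results for $t(\uparrow)\to bH^+X$:

- the $\mathcal O(\alpha_s)$ azimuthal rate with exact bottom mass, Eq. (10), which corrects [5];
- the $\mathcal O(\alpha_s^2n_f)$ term of that rate, Eqs. (12) and (18);
- the complete $\mathcal O(\alpha_s^2)$ rate for the second azimuthal correlation, Eq. (28);
- the NNLL unpolarized and polar spectra, Eqs. (39) and (40).

The last three are for $m_b=0$ in the kinematics, with arbitrary Yukawa couplings and any $0<m_{H^+}<m_t$. We do not obtain the complete $\mathcal O(\alpha_s^2)$ corrections to the three rates of [5].

## 2. Polarized top quark decay in the narrow width approximation

The Higgs boson is taken on shell, and the branching fraction of its decay is omitted. The vertex is $\bar u_b(a+b\gamma_5)u_t$ with real $a,b$. We denote the top, bottom, Higgs and gluon momenta by $p_t,p,q,k$. We set $m_t=1$, write $\bar x=1-x$ for any variable, and use the notation of [5],

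$$R=m_b^2,\quad y=m_{H^+}^2,\quad S=\frac{1+R-y}{2},\quad Q=\sqrt{S^2-R},\quad \eta=\frac{m_b}{S},\quad x=\frac{E_b}{S},\quad x_g=\frac{E_g}{S}.\tag{1}$$

In the top rest frame, $\hat z$ points along $\vec p$ and $\hat x$ along the transverse part of $\vec q$, so that $\hat y\propto\vec p\times\vec q$. The spin vector is $s_t=(0,\vec P)$, where $\vec P$ has length $P$ and angles $\theta_P,\phi_P$. The rate is linear in $\vec P$, so its general form is

$$\frac{4\pi\,d\Gamma}{dx\,d\cos\theta_P\,d\phi_P}=\frac{d\Gamma_U}{dx}-P\frac{d\Gamma_\theta}{dx}\cos\theta_P+P\sin\theta_P\left[\frac{d\Gamma_\phi}{dx}\cos\phi_P+\frac{d\Gamma_T}{dx}\sin\phi_P\right].\tag{2}$$

The last term is odd under reversal of all momenta and spins, and is absent from [5].

We follow the $b$ quark attached to the decay vertex. Its contribution to the hadron spectrum is

$$\frac{d\Gamma_i}{dx_B}=\int_{x_B}^1\frac{dx}{x}\,\frac{d\Gamma_i}{dx}\,D_b^B\!\left(\frac{x_B}{x},\mu_F\right).\tag{3}$$

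Gluon fragmentation cancels in the difference between hadron and antihadron spectra.

### 2.1. Born level results

At lowest order $x=1$, both azimuthal rates vanish, and

$$\Gamma_U^{(0)}=\frac{Q}{4\pi}\left[(a^2+b^2)S+(a^2-b^2)m_b\right],\qquad \Gamma_\theta^{(0)}=\frac{ab\,Q^2}{2\pi}.\tag{4}$$

### 2.2. The $\mathcal O(\alpha_s)$ azimuthal rate with exact bottom mass

For later use we give the gluon a virtuality $k^2=z$. The propagator denominators are $d_1=2p\cdot k+z$ and $d_2=2p_t\cdot k-z$. Their difference $d_0=d_2-d_1=2S\bar x-z$ is fixed by $x$. The Dirac equation reduces the two emission diagrams to

$$M^\mu=g_sT^a\,\bar u(p)(a+b\gamma_5)\left(J^\mu+\tfrac12D[\gamma^\mu,\not k]\right)u(p_t),\qquad J=\frac{2p+k}{d_1}-\frac{2p_t-k}{d_2},\quad D=\frac1{d_1}-\frac1{d_2}.\tag{5}$$

Since $J\cdot k=0$, the gluon polarizations can be summed with $-g_{\mu\nu}$. Apart from a spin-independent term proportional to $(a^2-b^2)m_b$, this gives

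$$\sum|M|^2=4\pi\alpha_sC_F\left[2(a^2+b^2)\,\mathcal T(p_t)+4ab\,\mathcal T(s_t)\right],\tag{6}$$

$$\mathcal T(V)=-(J^2+zD^2)\,p\cdot V-2D\left[(k\cdot V)(J\cdot p)-(J\cdot V)(k\cdot p)\right]+4D^2(k\cdot V)(k\cdot p).\tag{7}$$

The azimuth enters only through $k\cdot s_t=Pk_\perp\sin\theta_P\cos\phi_P+\dots$. We call its coefficient in (7) $c_\perp$. With $d\Gamma=\sum|M|^2dE_b\,dE_g/(64\pi^3)$,

$$\frac{d\Gamma_\phi}{dx}=\frac{\alpha_sC_F\,ab\,S}{4\pi^2}\int dE_g\,k_\perp c_\perp,\qquad c_\perp=2D\left[\frac{2S-z}{d_2}-\frac{2R}{d_1}-zD\right].\tag{8}$$

Now set $z=0$. Let $\theta$ be the angle between the quark and the gluon, and let $\kappa=E_b-|\vec p\,|\cos\theta$. Then $E_g=S\bar x/(1-\kappa)$ and $c_\perp=S\bar x(S-R/\kappa)/(\kappa E_g^3)$, so

$$\int dE_g\,k_\perp c_\perp=|\vec p\,|\int_{-1}^1d\cos\theta\,\sin\theta\left[\frac S\kappa-\frac R{\kappa^2}\right]=\pi|\vec p\,|\,\frac{S-m_b}{E_b+m_b}.\tag{9}$$

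It follows that

$$\frac{d\Gamma_\phi}{dx}=\Gamma_\theta^{(0)}\,\frac{\alpha_sC_F}{2(1+\eta)}\sqrt{\frac{x-\eta}{x+\eta}},\tag{10}$$

$$\Gamma_\phi=\Gamma_\theta^{(0)}\,\frac{\alpha_sC_F}{2(1+\eta)}\left[\sqrt{1-\eta^2}-\eta\ln\frac{1+\sqrt{1-\eta^2}}{\eta}\right].\tag{11}$$

Eq. (40) of [5] is our (10) with $\eta\to-\eta$, so the two agree only for $m_b=0$. Positivity decides between them. Eq. (2) requires $|d\Gamma_\phi/dx|\le d\Gamma_U/dx$. The right-hand side vanishes as $x\to\eta$, because the range of $E_g$ shrinks to a point at which the matrix element is finite. Eq. (10) vanishes there, whereas the published expression diverges.

## 3. $\mathcal O(\alpha_s^2)$ contributions to the azimuthal differential decay rates

From here on $R=0$, so that $2S=\bar y$.

### 3.1. The $n_f$ term of $d\Gamma_\phi/dx$

Terms proportional to the number $n_f$ of massless flavors come from $g^*\to q\bar q$ and from coupling renormalization. The collinear subtractions contain none, because the Born term vanishes. The event plane depends only on $p$ and $q$, so the observable is inclusive over the pair and the dispersive method of [10] applies.

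Define $\Phi(x,z)$ by $\int dE_g\,k_\perp c_\perp=\pi S\,\Phi$, so that $\Phi(x,0)=1$. In $4-2\epsilon$ dimensions the pair adds

$$\frac{\alpha_sn_f}{6\pi}\left(1+\tfrac53\epsilon\right)\mu_R^{2\epsilon}\int dz\,z^{-1-\epsilon}\,\Phi$$

relative to the leading term. The pole cancels against the $\overline{\rm MS}$ coupling counterterm, which leaves

$$\frac{d\Gamma_\phi}{dx}=\Gamma_\theta^{(0)}\frac{\alpha_s(\mu_R)C_F}{2}\left\{1-\frac{\alpha_sn_f}{6\pi}\left[\ln\mu_R^2+\frac53-\Lambda(x)\right]+\mathcal O(\alpha_sn_f^0)\right\},$$

$$\Lambda(x)=\lim_{z_1\to0}\left[\ln z_1+\int_{z_1}^{z_m}\frac{dz}{z}\Phi\right].\tag{12}$$

Here $z_m=(w-h)^2$, where $h=\sqrt y$ and $w=\sqrt{1-\bar yx}$ is the mass of the $H^+g^*$ system.

To find $\Phi$ we write (8) in partial fractions,

$$c_\perp=\frac{2(\bar y+z)}{d_0}\left(\frac1{d_1}-\frac1{d_2}\right)-\frac{2\bar y}{d_2^2}-\frac{2z}{d_1^2}.\tag{13}$$

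In the $H^+g^*$ rest frame, $d_1$ is linear in the cosine of the decay angle. Calling its limits $d_\pm$, we have $dE_g=dd_1/2$ and $k_\perp=w\sqrt{(d_+-d_1)(d_1-d_-)}/(\bar yx)$. With $\nu=\bar y^2x$, two-body kinematics gives

$$W(t)^2\equiv w^2(d_++t)(d_-+t)=z(z+\nu)+t\left[z(2-\bar yx)+\nu\bar x\right]+w^2t^2.\tag{14}$$

All the required integrals follow from

$$\frac w\pi\int_{d_-}^{d_+}dd_1\frac{\sqrt{(d_+-d_1)(d_1-d_-)}}{d_1+t}=w\left(t+\frac{d_++d_-}{2}\right)-W(t)$$

and its derivative, at $t=0$ and $t=d_0$. Let $z_0=\bar y\bar x$, $Y=W(0)=\sqrt{z(z+\nu)}$ and $Z=W(d_0)=\sqrt{z_0^2+\nu z}$. Then

$$\nu\,\Phi=2(\bar y+z)\frac{Z-Y}{z_0-z}-\bar y\,\frac{\bar yxz+z_0(2-\bar yx)}{Z}-z\,\frac{z(2-\bar yx)+\nu\bar x}{Y}.\tag{15}$$

At the upper limit, $Y_m=(w-h)(1-wh)$ and $Z_m-z_0=(w-h)(1-w)(1-h)$. With $\tau=\sqrt{\bar x/(1-yx)}$, partial fractions in $z$ give

$$\nu\int\frac{dz}{z}\Phi=\nu L_1-6(Z_m-z_0)+\bar yxY_m+\nu\left(1+x-\frac{\bar yx}2\right)L_2+2\bar y(2-x)\left(L_2+\frac{L_3}\tau\right),\tag{16}$$

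where

$$\begin{aligned}L_1&=\int_{z_1}^{z_m}\frac{z_0\,dz}{zZ}=2\ln\frac{2z_0}{(1+w)(1+h)}-\ln z_1,\\ L_2&=\int_0^{z_m}\frac{dz}{Y}=\ln\frac{(1+w)(1-h)}{(1-w)(1+h)},\\ L_3&=\frac{z_0}{\tau}\int_0^{z_m}\frac{dz}{z_0-z}\left(\frac1Z-\frac1Y\right)=\ln\frac{(1+h\tau)(1-\tau)}{(1-h\tau)(1+\tau)}.\end{aligned}\tag{17}$$

The function that completes (12) is therefore

$$\begin{aligned}\Lambda(x)={}&2\ln\frac{2\bar y\bar x}{(1+w)(1+h)}+(w-h)\left[\frac{1-wh}{\bar y}-\frac{6}{(1+w)(1+h)}\right]\\&+\left(1+x-\frac{\bar yx}{2}\right)L_2+\frac{2(2-x)}{\bar yx}\left(L_2+\frac{L_3}{\tau}\right).\end{aligned}\tag{18}$$

For $y\to1$ it reduces to $2\ln(S\bar x)-2+x+(1/\bar x-x)\ln x$, which also follows by expanding (15) before integrating. In this limit the integrated rate is

$$\Gamma_\phi=\Gamma_\theta^{(0)}\frac{\alpha_sC_F}{2}\left\{1-\frac{\alpha_sn_f}{6\pi}\left[\ln\frac{\mu_R^2}{S^2}+\frac{59}{12}+\frac{\pi^2}{6}\right]+\mathcal O(\alpha_sn_f^0)\right\}.\tag{19}$$

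### 3.2. The complete leading contribution to $d\Gamma_T/dx$

By time reversal and unitarity, $\Gamma_T$ arises from the interference of an amplitude with its absorptive part [11]. Tree diagrams, including the four-body decays, do not contribute. The top quark is stable in QCD, so the only cut at $\mathcal O(\alpha_s^2)$ is $bg\to bg$ rescattering, as in [9].

We work in the $bg$ rest frame. The top quark moves along the third axis with velocity $v=\tanh\xi$, and the $b$ quark has angles $(\vartheta,\varphi)$. We put $c=\cos\vartheta$, $u=\sin^2(\vartheta/2)$ and $\Delta=1+vc$. In terms of the energies in the top frame,

$$\hat s=(p+k)^2=\bar y(x+x_g-1),\qquad v^2=1-\frac{\hat s}{S^2(x+x_g)^2},\qquad vc=\frac{x_g-x}{x_g+x}.\tag{20}$$

**Tree amplitudes.** The two $b$ helicities do not interfere. We start with the left-handed quark, whose coupling is $a+b$, and write

$$M=g_sT^a(a+b)\left(2/\sqrt{\hat s}\right)^{1/2}A_\lambda,$$

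where $\lambda=\frac12$ or $-\frac32$ is the $bg$ spin along $\vec p$. Let $\chi_\pm$ be the Pauli spinors along $\vec p$, and let $\psi=e^{\xi\sigma_3/2}\psi_0$ be the boosted top spinor. With purely transverse gluon polarizations, (5) becomes

$$A_{-3/2}=-\frac{v\sin\vartheta}{\Delta}\chi_-^\dagger\psi,\qquad A_{1/2}=-\frac{v\sin\vartheta}{\Delta}\chi_-^\dagger\psi+\left(1-\frac\rho\Delta\right)\chi_+^\dagger\psi,\tag{21}$$

where $\rho=\sqrt{\hat s}/\cosh\xi$. The Higgs mass shell gives $(1-\rho)^2-v^2=y(1-v^2)$. For top spin $\pm$ along the third axis (upper and lower entries),

$$A_{1/2,\pm}=e^{\pm(\xi+i\varphi)/2}\,\frac{1\pm v-\rho}{\Delta}\begin{Bmatrix}\sqrt{\bar u}\\ \sqrt u\end{Bmatrix},\qquad A_{-3/2,\pm}=\pm e^{\pm(\xi+i\varphi)/2}\,\frac{2v\sqrt{u\bar u}}{\Delta}\begin{Bmatrix}\sqrt u\\ \sqrt{\bar u}\end{Bmatrix}.\tag{22}$$

Each amplitude is thus a monomial $\bar u^{(n-j)/2}u^{j/2}$ divided by $\Delta$, with $n=2|\lambda|$. For spins $(+,-)$ we have $j=(0,1)$ when $n=1$ and $j=(2,1)$ when $n=3$.

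**Rescattering.** Massless quark–gluon scattering through an angle $\Theta$ conserves both helicities. The abelian Compton amplitude is $-8\pi\alpha_s(\chi^\dagger\chi')^n/\cos^2(\Theta/2)$. Here $\chi=\chi_+$ for $n=1$, $\chi=\chi_-$ for $n=3$, and primes refer to the intermediate state.

In QCD the two color orderings enter with weights $1/(\hat s\hat t)$ and $1/(\hat u\hat t)$ [12]. On the color triplet they give $C_F$ and $C_F-N_c/2$. The abelian amplitude is therefore multiplied by $C_F-N_c/[2\sin^2(\Theta/2)]$, so that

$$\mathcal M_n=4\pi\alpha_s(\chi^\dagger\chi')^n\left[\frac{N_c}{\sin^2(\Theta/2)}+\frac{1}{N_c\cos^2(\Theta/2)}\right].\tag{23}$$

The forward pole has the sign and strength of the attractive Coulomb interaction in this channel.

The absorptive part is $\frac{i}{16\pi}\int\frac{d\Omega'}{4\pi}\mathcal M_nA'$. Its forward divergence is a common phase and drops out of the rate. Only the difference between the phases of the two top spin states is needed, and the integral for this difference converges absolutely.

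Let $t=\tan(\vartheta/2)$ and $\alpha=\varphi'-\varphi$. Up to a phase, $\chi_+^\dagger\chi_+'=\sqrt{\bar u\bar u'}\,(1+tt'e^{i\alpha})$. The functions $1/\sin^2(\Theta/2)$ and $1/\cos^2(\Theta/2)$, labeled $i=1,2$, have the Fourier series $|u_i-u'|^{-1}\sum_mr_i^{|m|}e^{im\alpha}$, with

$$u_1=u,\quad r_1=\min(t/t',t'/t),\qquad u_2=\bar u,\quad r_2=-\min\big(tt',1/(tt')\big).$$

After the azimuthal integration, each amplitude acquires the phase

$$\frac{\alpha_s}{4}\int_0^1du'\,\frac{\Delta}{\Delta'}\left[N_cK^{(1)}_{nj}+\frac{K^{(2)}_{nj}}{N_c}\right],\qquad K^{(i)}_{nj}=\frac{\bar u'^{\,n-j}u'^{\,j}}{|u_i-u'|}\sum_{l=0}^n\binom nl(tt')^{l-j}r_i^{|l-j|}.\tag{24}$$

The spin differences $K_{10}-K_{11}$ and $K_{32}-K_{31}$ are piecewise polynomial. They equal $B_n^{(i)}(u_i,u')$ for $u'<u_i$ and $-B_n^{(i)}(\bar u_i,\bar u')$ for $u'>u_i$, where

$$B_1^{(i)}=\frac1{u_i},\qquad B_3^{(1)}=-\frac{(1+2u_1)u'\bar u'}{u_1^2},\qquad B_3^{(2)}=\frac{u'^2}{u_2^2}-\frac{2u'\bar u'}{u_2}.\tag{25}$$

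Let $X_n^{(i)}$ be the integral of each difference against $1/\Delta'=1/(1+v-2vu')$. We find

$$\begin{aligned}X_1^{(1)}&=-\mathcal L(c),\qquad X_1^{(2)}=-\mathcal L(-c),\\ v^2(1-c^2)X_3^{(1)}&=v-c+(1-v^2)\left[c\,\xi/v-\mathcal L(c)\right],\\ v^2(1-c^2)X_3^{(2)}&=c-v+\left[2v-c(1+v^2)\right]\xi/v-(1-vc)^2\mathcal L(-c),\end{aligned}\tag{26}$$

with

$$\mathcal L(c)=\frac{2}{v(1-c^2)}\left[\ln\frac{1+vc}{\sqrt{1-v^2}}-c\,\xi\right].$$

For small $v$ these four integrals tend to $-v$, $-v$, $v/2$ and $v/6$. A separate partial-wave calculation gives the same values; at first order in $v$ it involves only the total angular momenta $|\lambda|$ and $|\lambda|+1$.

**The rate.** The phase differences are $\delta_n=\frac{\alpha_s}{4}\Delta\,[N_cX_n^{(1)}+X_n^{(2)}/N_c]$. At $\varphi=0$, (22) gives

$$\sum_\lambda A_{\lambda,+}A_{\lambda,-}^*=\frac{\sqrt{1-c^2}}{2\Delta^2}\left[y(1-v^2)(1+i\delta_1)-v^2(1-c^2)(1+i\delta_3)\right].\tag{27}$$

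The real part reproduces the transverse-spin term of (7), which checks the tree amplitudes. The imaginary part multiplies the component of $\vec P$ along $\vec q\times\vec p$, that is, along $-\hat y$. The product $\vec P\cdot(\vec p\times\vec q)$ is even under parity, so the right-handed quark contributes with the same sign and with weight $(a-b)^2$. Adding both helicities, we obtain

$$\boxed{\;\frac{d^2\Gamma_T}{dx\,dx_g}=\Gamma_U^{(0)}\,\frac{\alpha_s^2C_F}{8\pi\sqrt{\hat s}}\,\frac{\sqrt{1-c^2}}{1+vc}\left[N_cF_1+\frac{F_2}{N_c}\right]\;}\tag{28}$$

where $F_i=v^2(1-c^2)X_3^{(i)}-y(1-v^2)X_1^{(i)}$. Explicitly,

$$\begin{aligned}F_1&=v-c+(1-v^2)\left[c\,\xi/v-\bar y\,\mathcal L(c)\right],\\ F_2&=c-v+\left[2v-c(1+v^2)\right]\xi/v-\left[(1-vc)^2-y(1-v^2)\right]\mathcal L(-c).\end{aligned}\tag{29}$$

The spectrum $d\Gamma_T/dx$ is the integral of (28) over $\bar x\le x_g\le\bar x/(1-\bar yx)$. If the gluon is observed instead, $\hat y$ is reversed and the same density applies with the opposite sign.

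**The sign.** The density (28) is strictly positive inside the Dalitz plot. To see this, note that each difference kernel integrates to zero over $0\le u'\le1$. Integration by parts then gives

$$X=-2v\int_0^1du'\,\frac{\mathcal K(u')}{\Delta'^2},$$

where $\mathcal K$ is the primitive of the kernel that vanishes at both ends. For $u'\le u_i$, the three primitives of (25) are

$$\frac{u'}{u_i}>0,\qquad-\frac{(1+2u_1)u'^2(3-2u')}{6u_1^2}<0,\qquad\frac{u'^2}{u_2}\left(\frac{u'}{3u_2}+\frac{2u'}3-1\right)<0.$$

For $u'>u_i$ the same expressions hold with barred variables. Hence $X_1^{(i)}<0<X_3^{(i)}$, and both $F_i$ are positive.

**The integrated rate.** Let $g=\sqrt{1-v^2}$ and $\omega=\sqrt{y+\bar yv^2}$. From (20), $x+x_g=2/(1+\omega)$ and $dx\,dx_g/\sqrt{\hat s}=4v^2dv\,du/[g\,\omega(1+\omega)^2]$. Therefore

$$\frac{\Gamma_T}{\Gamma_U^{(0)}}=\frac{\alpha_s^2C_F}{4}\int_0^1\frac{v^2\,dv}{g\,\omega(1+\omega)^2}\left[N_cI_1+\frac{I_2}{N_c}\right],\qquad I_i=\int_0^\pi\frac{d\vartheta}{\pi}\frac{\sin^2\vartheta}{\Delta}F_i.\tag{30}$$

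Put $\sigma=v/(1+g)$ and $l_\pm=\ln(1\pm\sigma^2)$. Since $\Delta=|1+\sigma e^{i\vartheta}|^2/(1+\sigma^2)$, the Fourier series of $1/\Delta$ and $\ln\Delta$ give

$$\begin{aligned}I_1&=\sigma+\frac{\sigma^2}{2v}\left(1-\frac{g^2\xi}{v}\right)-\frac{2\bar yg}{v}(\sigma\xi+l_-),\\ I_2&=\sigma-\xi+\frac{2\sigma\xi-6l_-}{v}-\frac{\sigma^2}{2v}\left(1-\frac{(1+v^2)\xi}{v}\right)-\frac{2(4-yg^2)}{vg}(2l_+-l_--\sigma\xi).\end{aligned}\tag{31}$$

For $y\to1$ we have $\omega=1$, and the last integral can be done. The only non-elementary pieces are $\int_0^1\xi\,dv/g=2G$, where $G$ is Catalan's constant, and $\int_0^1\ln(1+g)\,dg/g=\pi^2/12$. The result is

$$\frac{\Gamma_T}{\Gamma_U^{(0)}}\to\frac{\alpha_s^2C_F}{16}\left[N_c\left(\frac{5G}2-2\ln2-\frac14\right)+\frac1{N_c}\left(\frac{2\pi^2}{3}+4\ln^22+3\ln2-\frac{21G}{2}-\frac34\right)\right].\tag{32}$$

## 4. NNLL resummation of the unpolarized and polar rates

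Let $C_i(N)$, with $i=U,\theta$, be the moments $\int dx\,x^{N-1}$ of the $\overline{\rm MS}$ coefficient functions $(d\Gamma_i/dx)/\Gamma_i^{(0)}$. The couplings $a,b$ are renormalized in the $\overline{\rm MS}$ scheme at the scale $m_t$. We write $a_s=\alpha_s/(4\pi)$ and $\bar N=Ne^{\gamma_E}$.

If $K$ is the total momentum of the unobserved partons, then $\bar y\bar x=2q\cdot K+K^2$. Since $q$ is timelike, the limit $x\to1$ forces all radiation to be soft. In that limit $\bar y\bar x=K_-+yK_+$, with $K_\pm=K^0\mp K^z$.

We use the standard factorization of heavy-to-light currents into a hard coefficient and soft Wilson lines [13]. The Wilson lines do not depend on spin, and the scalar and pseudoscalar currents have the same coefficient $C_S$ [14]. Up to terms that vanish as $N\to\infty$, the two spectra therefore coincide:

$$C_U=C_\theta=|C_S(\mu)|^2\,\tilde S(\mu),\qquad\tilde S=\frac1{N_c}\sum_X\left|\langle X|Y_b^\dagger Y_t|0\rangle\right|^2e^{-N(K_-+yK_+)/\bar y}.\tag{33}$$

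Here $\mu=\mu_F$, the Wilson lines $Y_t$ and $Y_b$ follow the two quarks, and color is summed. The hard factor is [13,14]

$$|C_S|^2=1-2a_sC_F\left[2\ln^2\frac\mu{\bar y}+5\ln\mu+2{\rm Li}_2(y)-\frac2y\ln\bar y+\frac{\zeta_2}2\right].\tag{34}$$

The squared eikonal current is $4k_-/[k_+(k_++k_-)^2]$. Setting $k_+=tk_-$ and integrating over $k_-$, we find the bare one-loop soft function

$$4a_sC_F\,\frac{e^{\epsilon\gamma_E}\Gamma(-2\epsilon)}{\Gamma(1-\epsilon)}\left(\frac{N\mu}{\bar y}\right)^{2\epsilon}\int_0^\infty dt\,\frac{(1+yt)^{2\epsilon}}{t^{1+\epsilon}(1+t)^2}.$$

The integral equals $\Gamma(-\epsilon)\Gamma(2+\epsilon)+2\epsilon f(y)+\mathcal O(\epsilon^2)$, where

$$f(y)=\int_0^\infty\frac{\ln(1+yt)}{t(1+t)^2}dt=\zeta_2-{\rm Li}_2(\bar y)+\frac{y\ln y}{\bar y}.\tag{35}$$

After subtraction of the poles,

$$\tilde S=1+a_sC_F\left[4L^2+4L+5\zeta_2-4f(y)\right],\qquad L=\ln\frac{\bar N\mu}{\bar y}.\tag{36}$$

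The hard coefficient and the fragmentation function obey

$$\frac{d\ln C_S}{d\ln\mu}=-\Gamma_c\ln\frac\mu{\bar y}+\gamma',\qquad\frac{d\ln D_b^B}{d\ln\mu}=-2\Gamma_c\ln\bar N+2\gamma^\phi.$$

We expand all anomalous dimensions as $\gamma=a_s\gamma_0+a_s^2\gamma_1+\dots$. The cusp coefficients are $\Gamma_0=4C_F$ and $\Gamma_1=C_F[(\frac{268}9-\frac{4\pi^2}3)C_A-\frac{40}9n_f]$. From [14,15], $\gamma'_0=-5C_F$, $\gamma_0^\phi=3C_F$ and

$$\begin{aligned}\gamma_1'&=C_F^2\left(2\pi^2-\tfrac32-24\zeta_3\right)+C_FC_A\left(22\zeta_3-\tfrac{1549}{54}-\tfrac{7\pi^2}6\right)+C_Fn_f\left(\tfrac{125}{27}+\tfrac{\pi^2}3\right),\\ \gamma_1^\phi&=-C_F^2\left(2\pi^2-\tfrac32-24\zeta_3\right)+C_FC_A\left(\tfrac{17}6+\tfrac{22\pi^2}9-12\zeta_3\right)-C_Fn_f\left(\tfrac13+\tfrac{4\pi^2}9\right).\end{aligned}\tag{37}$$

The hadron spectrum (3) is independent of $\mu$. Hence $d\ln\tilde S/d\ln\mu=2\Gamma_cL+\gamma^S$ with $\gamma^S=-2(\gamma'+\gamma^\phi)$, or

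$$\gamma_0^S=4C_F,\qquad\gamma_1^S=C_FC_A\left(\tfrac{1396}{27}-\tfrac{23\pi^2}{9}-20\zeta_3\right)+C_Fn_f\left(\tfrac{2\pi^2}9-\tfrac{232}{27}\right).\tag{38}$$

We evolve from $\mu_s=\bar y/\bar N$, where $L=0$, to $\mu_F=\bar y$, which is twice the maximal $b$ energy:

$$C_{U,\theta}(N)=|C_S(\bar y)|^2\left\{1+a_s(\mu_s)C_F\left[5\zeta_2-4f(y)\right]\right\}\exp\int_{\mu_s}^{\bar y}\frac{d\mu}{\mu}\left[2\Gamma_c\ln\frac{\mu}{\mu_s}+\gamma^S\right].\tag{39}$$

With the three-loop cusp anomalous dimension [15] and three-loop running, this is the NNLL result. It contains all terms $\alpha_s^n\ln^mN$ with $m\ge n-1$ and $m\ge1$ in the exponent. It is matched to the $\mathcal O(\alpha_s)$ spectra by adding their terms that vanish at large $N$.

At $\mu_R=\mu_F=\bar y$ we have $L=\ln\bar N$. The first-order term of (39) is $a_sC_F(4L^2+4L+c_1)$, where

$$c_1=4\left[{\rm Li}_2(\bar y)-{\rm Li}_2(y)\right]-\frac{4y\ln y}{\bar y}+\left(\frac4y-10\right)\ln\bar y.$$

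To invert the second-order term, let $\mathcal D_k=[\ln^k\bar x/\bar x]_+$. Up to $\delta(\bar x)$ terms, the inverse Mellin transforms are

$$L\to-\mathcal D_0,\quad L^2\to2\mathcal D_1,\quad L^3\to-3\mathcal D_2+3\zeta_2\mathcal D_0,\quad L^4\to4\mathcal D_3-12\zeta_2\mathcal D_1+8\zeta_3\mathcal D_0.$$

With $\beta_0=\frac{11}3C_A-\frac23n_f$, the coefficient of $a_s^2$ in both spectra is then

$$\begin{aligned}&32C_F^2\,\mathcal D_3-\left(48C_F^2+8\beta_0C_F\right)\mathcal D_2+\left[C_F^2(16+8c_1-96\zeta_2)+2\Gamma_1+8\beta_0C_F\right]\mathcal D_1\\&\quad+\left[C_F^2(64\zeta_3+48\zeta_2-4c_1)+\beta_0C_F\big(8f(y)-2\zeta_2\big)-\gamma_1^S\right]\mathcal D_0,\end{aligned}\tag{40}$$

up to $\delta(\bar x)$ and integrable terms.

Two published results check this calculation. First, combining (36) with the hard factor of the vector current reproduces the large-$N$ coefficient function for $t\to bW^+$, Eqs. (3.1) and (3.2) of [8], including its dependence on $y$. Second, at $y=1$ the soft function becomes the heavy-quark jet function of [16]. Eq. (36) at $y=1$ and Eq. (38) agree with the one-loop function and the two-loop anomalous dimension calculated there directly.

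The soft function (36) also upgrades the $t\to bW^+$ resummation of [8] to NNLL, on setting $y=m_W^2/m_t^2$. Ref. [8] raised the comparison, beyond one loop, between the large-angle soft terms of the coefficient function and those of the perturbative fragmentation function. They differ at two loops, because the former depend on $y$ through $\beta_0f(y)$ while the latter are process independent.

## 5. Numerical analysis

All numbers below are direct evaluations of the closed forms above. We use the inputs of [5]: $m_t=172.98$ GeV, $m_b=4.78$ GeV and $\alpha_s(m_t)=0.107$. The table shows $\Gamma_\phi/\Gamma_\theta^{(0)}$ at $\mathcal O(\alpha_s)$ for the two benchmark masses of that paper.

| $m_{H^+}$ | $\eta$ | Eq. (11) | Eq. (41) of [5] |
|---|---|---|---|
| 95 GeV | 0.079 | 0.049 | 0.097 |
| 160 GeV | 0.381 | 0.016 | 0.178 |

The massless value is 0.071, so the bottom mass suppresses the correlation rather than enhancing it. The table also shows that the massless results of Sections 3 and 4 need $\eta\ll1$, which fails at 160 GeV.

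For $m_{H^+}=95$ GeV and $x=1/2$, Eq. (18) gives $\Lambda=-5.84$. At $\mu_R=m_t$ and $n_f=5$, the $n_f$ term changes $d\Gamma_\phi/dx$ by $-21\%$. The customary replacement $n_f\to-3\beta_0/2$ [10] suggests a full correction near $+49\%$. This last figure is only an estimate, but it indicates that $m_t$ is too high a scale for this observable.

Eq. (32) gives $\Gamma_T/\Gamma_U^{(0)}=0.169\,\alpha_s^2$, or about $0.2\%$, in the regime $m_b\ll m_t-m_{H^+}\ll m_t$. The effect is small, but it does not depend on the type of 2HDM or on $\tan\beta$. In the type-II model, $ab\propto m_t^2\cot^2\beta-m_b^2\tan^2\beta$ vanishes at $\tan\beta=\sqrt{m_t/m_b}\approx6$. There $\Gamma_\theta$ and $\Gamma_\phi$ disappear, and $\Gamma_T$ is the only spin correlation left in (2).

At hadron level, Eq. (3) does not describe events in which $q_\perp$ is as small as $m_b$ or a hadronic scale, since hadronization then disturbs the event plane. Eqs. (8) and (28) are differential enough to allow a cut on this region.

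## 6. Conclusions

We have extended the energy spectra in $t(\uparrow)\to bH^+X$ beyond $\mathcal O(\alpha_s)$. The angular distribution contains a fourth rate $\Gamma_T$. Its leading term is given completely by (28), is positive everywhere, and is proportional to the unpolarized Born width. The azimuthal rate of [5] has been corrected for finite $m_b$ and supplemented by its exact $\mathcal O(\alpha_s^2n_f)$ term. The unpolarized and polar spectra are now known at NNLL accuracy.

Three pieces remain to be calculated at $\mathcal O(\alpha_s^2)$: the $n_f$-independent part of $\Gamma_\phi$, the $\delta(1-x)$ and integrable terms of the unpolarized and polar spectra, and the bottom-mass corrections to all four rates.
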